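\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}

\title{On covering even-hole-free graphs with cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an even-hole-free graph in which no closed neighbourhood contains
another has size bounded by a function of its stability number. Hence, for every
$k$, there are only finitely many minimal even-hole-free graphs whose vertices
cannot be covered by $k$ cliques, and the clique cover problem is
fixed-parameter tractable on even-hole-free graphs. We also give an efficient
polynomial-time approximation scheme for this problem.

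Even-hole-free graphs have unbounded rank-width, even when the stability number
is bounded, so the meta-theorems for rank-width do not give these results. For
graphs that only exclude the hole of length four, the set of obstructions is
infinite, and Rz\k{a}\.zewski (2026) showed that the problem is W[1]-hard.
\end{abstract}

\section{Introduction}

A \emph{hole} is an induced cycle with at least four vertices, and a graph is
\emph{even-hole-free} if none of its holes has even length. A \emph{clique
cover} of a graph $G$ is a family of cliques whose union is $V(G)$. We write
$\theta(G)$ for the least size of a clique cover and $\alpha(G)$ for the largest
size of a stable set. Thus $\theta(G)$ is the chromatic number of the complement
of $G$. This paper is about $\theta$ on even-hole-free graphs.

Even-hole-free graphs are structurally close to perfect graphs. A central
question about them is what survives of the four optimisation problems that are
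tractable on perfect graphs: clique, stable set, colouring and clique cover. One
way to treat all four together is to decompose by clique cutsets into graphs of
bounded rank-width, and then to use general algorithms such as those
of~\cite{cmr}. Adler, Le, M\"uller, Radovanovi\'c, Trotignon and
Vu\v{s}kovi\'c~\cite{adler} showed that this fails even for (diamond, even
hole)-free graphs. Bounding the stability number does not help: Ho\`ang and
Trotignon~\cite{ht} found even-hole-free graphs of arbitrarily large rank-width
that are covered by five cliques.

The problems have therefore been studied one at a time. The maximum clique
problem is polynomial, because a graph with no 4-hole has only $\cO(n^2)$
maximal cliques~\cite{farber}. Husi\'c, Thomass\'e and Trotignon~\cite{htt}
proved that the stable set problem is fixed-parameter tractable. Chudnovsky,
Gartland, Hajebi, Lokshtanov and Spirkl~\cite{tw15,ti4} proved that
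even-hole-free graphs have polylogarithmic tree-independence number, and so
solved the weighted stable set problem in quasi-polynomial time.

Less is known about clique cover, whose complexity on even-hole-free graphs is
posed as a problem in~\cite{cshv}. Listing the maximal cliques decides whether
$\theta(G)\le k$ in time $n^{\cO(k)}$. Rz\k{a}\.zewski~\cite{rz} recently proved
that this question is W[1]-hard for graphs with no 4-hole (he states it for
colouring $2P_2$-free graphs). The bisimplicial vertex theorem of Chudnovsky and
Seymour~\cite{cs} gives a polynomial-time $2$-approximation, and the separators
of~\cite{ti4} give an approximation scheme in quasi-polynomial time. As far as
we know, no better algorithms were available.

Say that a graph is \emph{reduced} if no closed neighbourhood of a vertex is
contained in that of another vertex. Any graph can be made reduced by deleting
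vertices, without changing $\alpha$ or $\theta$. Our main result is that
\emph{for every $k$ there are only finitely many reduced even-hole-free graphs
with $\alpha\le k$} (Theorem~\ref{thm:core}). So the large rank-width in graphs
such as those of~\cite{ht} is irrelevant to covering and packing: one reduction
rule shrinks them to bounded size.

We derive three consequences. First, for every $k$, the even-hole-free graphs
with $\theta\le k$ are characterised, within the class, by finitely many
forbidden induced subgraphs (Theorem~\ref{thm:finite}). Equivalently, for every
$k$ there are finitely many $k$-vertex-critical graphs with an even-hole-free
complement. This is false if only the 4-hole is excluded~\cite{hmrsv}. Second, a
minimum clique cover and a maximum stable set can be found in time
$\cO(n^3)+g(\alpha(G))$ for a function $g$ (Theorem~\ref{thm:fpt}). In
particular, the main result of~\cite{htt} gets a short proof. Third, for every
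$\varepsilon>0$, a clique cover of size at most $\theta(G)+\varepsilon\alpha(G)$
can be found in polynomial time, with an exponent that does not depend on
$\varepsilon$ (Theorem~\ref{thm:eptas}). For this we prove that even-hole-free
graphs have balanced separators that are unions of $\cO(\sqrt{\alpha(G)})$
cliques (Theorem~\ref{thm:sep}). The bound of~\cite{ti4} is in terms of $n$,
which can be exponential in $\alpha$ even for reduced graphs.

The closest precedent for the main theorem is an observation of Cameron,
Chaplick and Ho\`ang~\cite{cch}. They consider a \emph{buoy}, a cyclic sequence
of cliques with edges only between consecutive cliques, and show that in an odd
buoy with no even hole any two vertices of the same clique have comparable
neighbourhoods. Like them, we change the parity of a hole by using two vertices
of a clique instead of one. The new point is that this can be done in an
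arbitrary graph, where no cyclic arrangement is given and all other edges are
unknown. The approximation scheme follows the recursive method of Lipton and
Tarjan~\cite{lt}, and its separators are built on a theorem of~\cite{tw15}.

Our algorithms are parameterized or approximate, and we do not give an exact
polynomial-time algorithm. We also do not improve the bounds $\theta\le2\alpha-1$
and $\chi\le2\omega-1$ that follow from~\cite{cs}.

\section{Preliminaries}

All graphs are finite and simple, and $n$ denotes the number of vertices of $G$.
We write $N(v)$ for the set of neighbours of $v$, and put $N[v]=N(v)\cup\{v\}$
and $N[Y]=\bigcup_{v\in Y}N[v]$. For $X\subseteq V(G)$, we abbreviate
$\alpha(G[X])$ and $\theta(G[X])$ to $\alpha(X)$ and $\theta(X)$. Two disjoint
sets are \emph{anticomplete} if no edge joins them. Both $\alpha$ and $\theta$
are additive over anticomplete sets.

A vertex $w$ \emph{dominates} a vertex $v\ne w$ if $N[v]\subseteq N[w]$. So a
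graph is reduced exactly when no vertex dominates another. A
\emph{$k$-obstruction} is a graph $G$ with $\theta(G)>k$ all of whose proper
induced subgraphs have $\theta\le k$. The next two lemmas are standard.

\begin{lemma}\label{lem:dom}
If $w$ dominates $v$, then $\alpha(G\sm w)=\alpha(G)$ and
$\theta(G\sm w)=\theta(G)$.
\end{lemma}

\begin{proof}
In a stable set that contains $w$, we may replace $w$ by $v$. In a clique cover
of $G\sm w$, a clique that contains $v$ lies in $N[v]\subseteq N[w]$, so we may
add $w$ to it.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $G$ have no 4-hole, let $Q$ be a clique, and let $u,v$ be adjacent vertices.
Then one of the sets $N[u]\cap Q$ and $N[v]\cap Q$ contains the other.
\end{lemma}

\begin{proof}
Otherwise there are $p,q\in Q$ with $p\in N[u]\sm N[v]$ and $q\in N[v]\sm N[u]$.
Neither of them is $u$ or $v$, and $p,u,v,q$ is a 4-hole.
\end{proof}

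We use two theorems from the literature. The first was conjectured by Hayward
and Reed. The argument in~\cite{achrs} had a gap, and the proof is due to
Chudnovsky and Seymour.

\begin{theorem}[\cite{cs}]\label{thm:bisimplicial}
Every non-null even-hole-free graph has a vertex whose neighbourhood is the
union of two cliques.
\end{theorem}

The second is the theorem on dominated balanced separators, which we need only
for weight functions that are uniform on a set.

\begin{theorem}[\cite{tw15}]\label{thm:dominated}
There is a positive integer $\gamma$ with the following property. For every
even-hole-free graph $G$ and every $W\subseteq V(G)$, there is a set
$Y\subseteq V(G)$ with $|Y|\le\gamma$ such that every component of $G\sm N[Y]$
contains at most $|W|/2$ vertices of $W$.
\end{theorem}

\begin{lemma}\label{lem:greedy}
Given an even-hole-free graph $G$, one can find in polynomial time a stable set
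$I$ and a partition of $V(G)$ into at most $2|I|$ cliques. In particular,
$|I|\le\alpha(G)\le\theta(G)\le2|I|$.
\end{lemma}

\begin{proof}
Find a vertex $v$ as in Theorem~\ref{thm:bisimplicial}, by testing whether the
complement of each neighbourhood is bipartite. Put $v$ in $I$, partition $N[v]$
into at most two cliques, and continue with $G\sm N[v]$.
\end{proof}

\section{Construction}

In this section we build a long induced path in every reduced even-hole-free
graph that has a huge clique and is covered by few cliques. The path will be a
row of the following array.

\begin{definition}
A \emph{cascade of length $d$ with $m$ rows} in a graph $G$ is a family of
vertices $x^t_i$, where $0\le t\le d$ and $1\le i\le m$, such that:
\begin{enumerate}[(i)]
\item for every $t$, the \emph{column} $x^t_1,\dots,x^t_m$ consists of $m$
  distinct, pairwise adjacent vertices;
\item consecutive columns are disjoint, and $x^t_i$ is adjacent to $x^{t+1}_j$
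  if and only if $j\le i$.
\end{enumerate}
The vertices $x^0_i,\dots,x^d_i$ form \emph{row} $i$.
\end{definition}

Nothing is assumed about columns that are not consecutive. They may be joined by
edges, and they may even share vertices.

\begin{remark}\label{rem:rows}
A clique listed in any order is a cascade of length $0$. If we delete some rows
of a cascade and keep the others in their order, we obtain a cascade.
\end{remark}

\begin{lemma}\label{lem:extend}
Let $G$ be a reduced graph with no 4-hole, let $Q_1,\dots,Q_r$ be cliques that
cover $G$, and let $m\ge2$. If $G$ has a cascade of length $d$ with $m^{r+1}$
rows, then it has a cascade of length $d+1$ with $m$ rows.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_M$ be the last column, where $M=m^{r+1}$. For $1\le s\le r$,
define a strict partial order $\prec_s$ on $\{1,\dots,M\}$ by
\[
i\prec_s j\quad\Longleftrightarrow\quad
i<j\ \text{ and }\ N[b_i]\cap Q_s\subsetneq N[b_j]\cap Q_s .
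\]
Let $i<j$. Since $b_i$ does not dominate $b_j$, some vertex lies in
$N[b_j]\sm N[b_i]$. If this vertex is in $Q_s$, then $i\prec_s j$ by
Lemma~\ref{lem:nested}. So every two indices are comparable in at least one of
the $r$ orders.

Let $h_s(i)$ be the largest size of a chain of $\prec_s$ with maximum element
$i$. If $i\prec_s j$ then $h_s(i)<h_s(j)$, and hence the $M$ vectors
$(h_1(i),\dots,h_r(i))$ are distinct. As $M>m^r$, one of them has an entry
greater than $m$. Thus for some $s$ there is a chain
$i_0\prec_s i_1\prec_s\dots\prec_s i_m$.

For $1\le j\le m$, choose
\[
c_j\in Q_s\cap\bigl(N[b_{i_j}]\sm N[b_{i_{j-1}}]\bigr).
\]
The sets $N[b_{i_\ell}]\cap Q_s$ increase with $\ell$, so $c_j\in N[b_{i_\ell}]$
if and only if $j\le\ell$. In particular $c_1,\dots,c_m$ are distinct, and they
are pairwise adjacent because they lie in $Q_s$. None of them is in
$N[b_{i_0}]$, so none of them is in the last column. Now keep the rows
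$i_1,\dots,i_m$, and append the column $c_1,\dots,c_m$.
\end{proof}

The next lemma is the only place in the proof of the main theorem where we need
to exclude long even holes.

\begin{lemma}\label{lem:induced}
Let $d\ge2$, and let $(x^t_i)$ be a cascade of length $d$ with $2^d$ rows in an
even-hole-free graph. Then row $2^{d-1}$ is an induced path on $d+1$ vertices.
\end{lemma}

\begin{proof}
Put $m=2^d$. For $2\le\delta\le d$, let $R_\delta$ be the set of multiples of
$2^{\delta-1}$ in $\{1,\dots,m-1\}$. Then
$R_2\supseteq R_3\supseteq\dots\supseteq R_d=\{2^{d-1}\}$. Consecutive vertices
of a row are adjacent, so it is enough to prove the following statement.
\begin{quote}
$(*)$ If $2\le\delta\le d-t$ and $i,j\in R_\delta$, then the vertices $a=x^t_i$
and $b=x^{t+\delta}_j$ are distinct and non-adjacent.
\end{quote}
We use induction on $\delta$. Suppose first that $\delta=2$. Then $j>1$ and
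$i<m$. So $x^{t+1}_1$ is adjacent to $a$ and not to $b$, while $x^{t+1}_m$ is
adjacent to $b$ and not to $a$. Hence $a\ne b$, and an edge $ab$ would create
the 4-hole $a,x^{t+1}_1,x^{t+1}_m,b$.

Now let $\delta\ge3$. By induction, two vertices whose rows are in
$R_{\delta-1}$ are distinct and non-adjacent whenever their column indices
differ by at least $2$ and at most $\delta-1$. In particular $x^{t+1}_i$ is
adjacent to $a$ and not to $b$, so $a\ne b$.

Suppose that $a$ and $b$ are adjacent. Put $h=i+2^{\delta-2}$. Since
$i\le m-2^{\delta-1}$, we have $h\in R_{\delta-1}$. We distinguish two cases,
and in each of them we list two cycles.

\begin{enumerate}[{Case }1.]
\item $j\le i$. The cycles are
\begin{align*}
&a,\ x^{t+1}_i,\ x^{t+2}_i,\ \dots,\ x^{t+\delta-1}_i,\ b,\\
&a,\ x^{t+1}_i,\ x^{t+1}_h,\ x^{t+2}_h,\ \dots,\ x^{t+\delta-1}_h,\ b.
\end{align*}
Their lengths are $\delta+1$ and $\delta+2$.

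\item $j>i$. Then $j\ge i+2^{\delta-1}$, so $i<h<j$. The cycles are
\begin{align*}
&a,\ x^{t+1}_i,\ x^{t+1}_j,\ x^{t+2}_j,\ \dots,\ x^{t+\delta-1}_j,\ b,\\
&a,\ x^{t+1}_i,\ x^{t+1}_h,\ x^{t+2}_h,\ \dots,\ x^{t+\delta-1}_h,\
  x^{t+\delta-1}_j,\ b.
\end{align*}
Their lengths are $\delta+2$ and $\delta+3$.
\end{enumerate}

We check that each of these cycles is a hole. Two successive terms either lie in
one column, or lie in consecutive columns with a row index that does not
increase. So they are adjacent. Next take two terms that are not successive and
are not the pair $a,b$. They lie in different columns. If the columns are
consecutive, then the term in the later column has the larger row index, so the
two terms are distinct and non-adjacent by the definition of a cascade.
Otherwise their column indices differ by at least $2$ and at most $\delta-1$,
and the same conclusion holds by induction.

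In both cases we have found two holes of consecutive lengths. One of them is
even, a contradiction.
\end{proof}

\section{Upper bound}

In this section we prove the main theorem and derive its exact consequences.
For $k\ge1$, let
\[
f(k)=2k\cdot4^{\,k(2k+1)^{2k}} .
\]

\begin{theorem}\label{thm:core}
Every reduced even-hole-free graph $G$ with $\alpha(G)\le k$ has fewer than
$f(k)$ vertices.
\end{theorem}

\begin{proof}
Suppose that $n\ge f(k)$, and put $m=4^k$. By Lemma~\ref{lem:greedy}, $G$ is
covered by $r=2k$ cliques, some of which may be empty. One of them has at least
$m^{(r+1)^{2k}}$ vertices. By Remark~\ref{rem:rows}, $G$ has a cascade of length
$0$ with $m^{(r+1)^{2k}}$ rows. Applying Lemma~\ref{lem:extend} repeatedly, we
obtain a cascade of length $d$ with $m^{(r+1)^{2k-d}}$ rows for each
$d=1,\dots,2k$. The last of these has length $2k$ and $2^{2k}$ rows. By
Lemma~\ref{lem:induced}, $G$ contains an induced path on $2k+1$ vertices. Hence
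$\alpha(G)\ge k+1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:finite}
For every $k$, there are only finitely many even-hole-free $k$-obstructions.
Each of them has fewer than $f(k+1)$ vertices.
\end{theorem}

\begin{proof}
Deleting a vertex lowers $\theta$ by at most one. So a $k$-obstruction $G$
satisfies $\alpha(G)\le\theta(G)=k+1$. It is reduced by Lemma~\ref{lem:dom}, and
Theorem~\ref{thm:core} applies.
\end{proof}

\begin{theorem}\label{thm:fpt}
Given an even-hole-free graph $G$, one can find a minimum clique cover and a
maximum stable set in time $\cO(n^3)+g(\alpha(G))$, where
$g(k)=2^{2^{\cO(k\log k)}}$. In particular, deciding whether $\theta(G)\le k$ is
fixed-parameter tractable with parameter $k$.
\end{theorem}

\begin{proof}
Compute $|N[v]\sm N[w]|$ for all ordered pairs of distinct vertices. While one
of these numbers is zero, delete the corresponding vertex $w$, record $v$, and
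update the numbers in time $\cO(n^2)$. This takes time $\cO(n^3)$ in total, and
it leaves a reduced graph $H$. By Lemma~\ref{lem:dom}, $\theta(H)=\theta(G)$ and
$\alpha(H)=\alpha(G)$. Call the latter number $\alpha$.

By Theorem~\ref{thm:core}, $H$ has fewer than $f(\alpha)$ vertices. It has
$\cO(f(\alpha)^2)$ maximal cliques, and they can be listed in time polynomial in
$f(\alpha)$~\cite{farber}. Try all families of maximal cliques in order of size,
until one covers $H$. This happens at size at most $2\alpha$, by
Lemma~\ref{lem:greedy}. A maximum stable set of $H$ is found in the same way, by
trying all sets of at most $\alpha+1$ vertices. Both searches take time
$f(\alpha)^{\cO(\alpha)}$. Finally, put the deleted vertices back in reverse
order, and extend the cover as in the proof of Lemma~\ref{lem:dom}.

To decide whether $\theta(G)\le k$, answer no if $H$ has at least $f(k)$
vertices, and otherwise search $H$ as above.
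\end{proof}

\section{Approximation}

In this section we cut an even-hole-free graph into pieces to which
Theorem~\ref{thm:fpt} can be applied. The neighbourhoods in
Theorem~\ref{thm:dominated} may contain large stable sets, so we first show that
few cliques cover all vertices with such a neighbourhood.

\begin{lemma}\label{lem:hubs}
Let $G$ be a non-null even-hole-free graph whose vertex set is partitioned into
cliques $Q_1,\dots,Q_r$, and put $s=\lceil\sqrt r\,\rceil$. Let $Z$ be a set of
vertices such that $\alpha(N(v))\ge3s$ for all $v\in Z$. Then $\alpha(Z)<s$.
\end{lemma}

\begin{proof}
Suppose that $S\subseteq Z$ is a stable set of size $s$. For $v\in S$, choose a
stable set $W_v\subseteq N(v)$ of size $3s$, and let $J_v$ be the set of indices
$i$ such that $Q_i$ meets $W_v$. Then $|J_v|=3s$.

We claim that $|J_u\cap J_v|\le3$ for distinct $u,v\in S$. The common neighbours
of $u$ and $v$ form a clique, since $G$ has no 4-hole. So $W_u\cup W_v$ contains
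at most two of them. If $|J_u\cap J_v|\ge4$, we can therefore choose distinct
$i,j\in J_u\cap J_v$ and vertices
\[
a\in W_u\cap Q_i,\qquad a'\in W_v\cap Q_i,\qquad
b\in W_u\cap Q_j,\qquad b'\in W_v\cap Q_j,
\]
none of which is adjacent to both $u$ and $v$. Then $u,a,a',v,b',b$ is a cycle
on six distinct vertices, and its only possible chords are $ab'$ and $a'b$. The
first would give the 4-hole $u,a,b',b$, and the second would give the 4-hole
$u,a,a',b$. So the cycle is a 6-hole, a contradiction. This proves the claim.

It follows that
\[
r\ \ge\ \Bigl|\bigcup_{v\in S}J_v\Bigr|\ \ge\ 3s^2-3\binom s2\ >\ s^2\ \ge\ r,
\]
which is impossible.
\end{proof}

From now on, let $C=12\gamma+4$, where $\gamma$ is the constant of
Theorem~\ref{thm:dominated}.

\begin{theorem}\label{thm:sep}
Given a non-null even-hole-free graph $G$ and a set $W\subseteq V(G)$, one can
find in polynomial time a set $X\subseteq V(G)$ and a cover of $X$ by at most
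$C\sqrt{\alpha(G)}$ cliques, such that every component of $G\sm X$ contains at
most $|W|/2$ vertices of $W$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:greedy} to partition $V(G)$ into $r\le2\alpha(G)$ cliques,
and put $s=\lceil\sqrt r\,\rceil$. Then $s\le2\sqrt{\alpha(G)}$. Run the
algorithm of Lemma~\ref{lem:greedy} on $G[N(v)]$ for each vertex $v$, and let
$Z$ be the set of those $v$ for which it returns a stable set of size at least
$3s$. For $v\notin Z$ it covers $N(v)$ by fewer than $6s$ cliques, so we have a
cover of $N[v]$ by at most $6s$ cliques. By Lemmas~\ref{lem:hubs}
and~\ref{lem:greedy}, we can cover $Z$ by at most $2s$ cliques.

Apply Theorem~\ref{thm:dominated} to the graph $G\sm Z$ and the set $W\sm Z$. A
suitable set $Y\subseteq V(G)\sm Z$ is found by trying all sets of at most
$\gamma$ vertices. Put $X=Z\cup N[Y]$. Every component of $G\sm X$ contains at
most $|W|/2$ vertices of $W$, and we have covered $X$ by at most
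$(6\gamma+2)s\le C\sqrt{\alpha(G)}$ cliques.
\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ be an even-hole-free graph with $\alpha(G)\ge64C^2$. One can find in
polynomial time a set $X$ and a cover of $X$ by at most $C\sqrt{\alpha(G)}$
cliques, such that every component $D$ of $G\sm X$ satisfies
$\alpha(D)\le\frac78\alpha(G)$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(G)$. Let $I$ be the stable set given by
Lemma~\ref{lem:greedy}, so $|I|\ge\alpha/2$, and apply Theorem~\ref{thm:sep}
with $W=I$. Then $|I\cap X|\le C\sqrt\alpha\le\alpha/8$. Let $D$ be a component
of $G\sm X$. The stable set $I\sm(X\cup V(D))$ is anticomplete to $D$, and it
has at least $|I|/2-\alpha/8\ge\alpha/8$ vertices. Hence
$\alpha(D)+\alpha/8\le\alpha$.
\end{proof}

\begin{theorem}\label{thm:eptas}
Given an even-hole-free graph $G$ and a rational $0<\varepsilon\le1$, one can
find a clique cover of size at most $\theta(G)+\varepsilon\alpha(G)$ and a
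stable set of size at least $(1-\varepsilon)\alpha(G)$. The running time is
$n^{\cO(1)}+n\cdot g(\cO(\varepsilon^{-2}))$, where $g$ is as in
Theorem~\ref{thm:fpt} and the implied constants are absolute.
\end{theorem}

\begin{proof}
Put $L=\lceil(16C/\varepsilon)^2\rceil$, so $L\ge64C^2$. We process induced
subgraphs $H$ recursively, starting with $G$. Run the algorithm of
Lemma~\ref{lem:greedy} on $H$. If its stable set has size at most $L$, call $H$
\emph{terminal}; in this case $\alpha(H)\le2L$. Otherwise $\alpha(H)>L$, and we
\emph{split} $H$: we apply Lemma~\ref{lem:split} to get a set $X_H$ and a cover
of it, and we process each component of $H\sm X_H$. The recursion has depth
$\cO(\log n)$, and the graphs at any one depth are disjoint, so this takes
polynomial time.

We count the cliques used to cover the sets $X_H$. For $j\ge0$, let
$\mathcal H_j$ be the family of split graphs $H$ with
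\[
(8/7)^jL<\alpha(H)\le(8/7)^{j+1}L .
\]
By Lemma~\ref{lem:split}, no member of $\mathcal H_j$ is a descendant of another
in the recursion. So the members of $\mathcal H_j$ are pairwise anticomplete,
and $\sum_{H\in\mathcal H_j}\alpha(H)\le\alpha(G)$. The total number of cliques
is therefore at most
\[
\sum_{j\ge0}\ \sum_{H\in\mathcal H_j}\frac{C\alpha(H)}{\sqrt{\alpha(H)}}
\ \le\ \frac{C\alpha(G)}{\sqrt L}\sum_{j\ge0}(7/8)^{j/2}
\ \le\ \frac{16C\alpha(G)}{\sqrt L}\ \le\ \varepsilon\alpha(G).
\]

Let $X$ be the union of the sets $X_H$. The terminal graphs are pairwise
anticomplete, and their vertex sets partition $V(G)\sm X$. Applying
Theorem~\ref{thm:fpt} to each of them, we get a minimum clique cover and a
maximum stable set of $G\sm X$ within the stated time. This cover and the cover
of $X$ together have at most $\theta(G)+\varepsilon\alpha(G)$ cliques. The
stable set has size at least $\alpha(G)-\theta(X)\ge(1-\varepsilon)\alpha(G)$.
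\end{proof}

\section{Lower bounds}

We finish with two examples that show the limits of Theorems~\ref{thm:core}
and~\ref{thm:finite}. The first is well known, and its complement appears in the
study of critical graphs (see~\cite{hmrsv}). It shows that excluding finitely
many hole lengths cannot give these theorems for all $k$.

\begin{remark}
For every $k\ge4$, there are infinitely many $k$-obstructions with no hole of
length at most $k$.
\end{remark}

\begin{proof}
For $p\ge1$, place $n=k(p+1)+1$ vertices on a circle, and join two of them if
their cyclic distance is at most $p$. Since $n>3p$, every clique has at most
$p+1$ vertices, so $\theta>k$. After deleting any vertex, the others split into
$k$ intervals of $p+1$ vertices, and these intervals are cliques. So the graph
is a $k$-obstruction. A cycle of length at most $k$ cannot go round the circle,
because $kp<n$. It therefore lies in an arc of length at most $kp/2$. Such an
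arc induces a power of a path, which has no hole.
\end{proof}

The second example shows that $f$ must be at least exponential.

\begin{remark}
For every $m\ge1$, there is an even-hole-free $2m$-obstruction with at least
$2^m$ vertices.
\end{remark}

\begin{proof}
Start with a clique $K=\{0,1\}^m$. For $1\le i\le m$, add a path
$p^0_i,q_i,p^1_i$, and join $p^e_i$ to every $z\in K$ with $z_i=e$. Call this
graph $G$. A hole meets $K$ in one vertex or in two adjacent vertices, and the
rest of it lies in one of the added paths. No vertex of $K$ is adjacent to both
ends of such a path, so every hole has length five.

Suppose that $2m$ cliques cover $G$. The $2m$ vertices $p^e_i$ form a stable
set, so each clique contains exactly one of them, and each of them lies in
exactly one clique. For each $i$, let $z_i$ be such that $q_i$ is in the clique
of $p^{z_i}_i$. That clique contains no vertex of $K$. So no clique contains
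$z=(z_1,\dots,z_m)$, a contradiction. Hence $\theta(G)>2m$.

On the other hand, for any $z\in K$, the graph $G\sm z$ is covered by the $2m$
cliques $\{q_i,p^{z_i}_i\}$ and $N[p^{1-z_i}_i]\sm\{q_i\}$. So $G$ contains a
$2m$-obstruction, and every such obstruction contains all of $K$.
\end{proof}

Obstructions are reduced, so the largest order of a reduced even-hole-free graph
with $\alpha\le k$ lies between $2^{\Omega(k)}$ and $2^{2^{\cO(k\log k)}}$. We
do not know whether a singly exponential upper bound holds.

\end{document}
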